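\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,citecolor=blue,linkcolor=red]{hyperref}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}_{\rm WP}^g}
\newcommand{\Prob}{\mathop{\rm Prob}\nolimits_{\rm WP}^g}
\newcommand{\eps}{\epsilon}
\newcommand{\tw}{\mathbf{t}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\tW}{\widetilde{W}}
\DeclareMathOperator{\sys}{sys}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\dv}{div}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thm*}{Theorem}

\title[Determinants of Laplacians]{Optimal rate and asymptotic expansions for determinants of Laplacians over moduli spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

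\begin{document}

\begin{abstract}
Let $\M_g$ be the moduli space of closed hyperbolic surfaces of genus $g$ with the Weil--Petersson probability measure. He and Wu proved that $\frac{\log\det(\Delta_X)}{4\pi(g-1)}$ converges in mean to a universal constant $E$ at a rate $g^{-\delta}$, and asked for the best exponent. We prove that as $g\to\infty$,
\begin{enumerate}
\item the mean of $\big|\frac{\log\det(\Delta_X)}{4\pi(g-1)}-E\big|$ is asymptotic to $a_1/g$ with $a_1>0$, and has an asymptotic expansion to all orders in $1/g$;
\item $e^{-4\pi E(g-1)}\det(\Delta_X)$ converges in distribution to an explicit random Euler product, and its distribution function and all its positive moments have asymptotic expansions to all orders.
\end{enumerate}
\end{abstract}

\maketitle

\section{Introduction}

Consider a closed hyperbolic surface $X$ of genus $g\geq2$, and let $0=\lambda_0<\lambda_1\leq\cdots$ be the eigenvalues of its Laplacian $\Delta_X$. The series $\zeta_X(z)=\sum_{j\geq1}\lambda_j^{-z}$ continues holomorphically to a neighbourhood of $0$, and one sets $\det(\Delta_X)=e^{-\zeta_X'(0)}$. D'Hoker--Phong \cite{DP86} and Sarnak \cite{Sar87} proved that
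\[
\det(\Delta_X)=Z_0'(1)\,e^{4\pi E(g-1)},\qquad E=\frac{-1+2\log2\pi+8\zeta'(-1)}{8\pi}\approx0.0538 .
\]
Here $Z_0(s)=\prod_\gamma\prod_{k\geq0}(1-e^{-(s+k)\ell_\gamma})$ is the Selberg zeta function, a product over the oriented primitive closed geodesics of $X$.

Write $\Prob$ and $\E$ for probability and expectation under the normalized Weil--Petersson volume of the moduli space $\M_g$. Naud \cite{Nau23} showed that $g^{-1}\log Z_0'(1)\to0$ in probability. He and Wu \cite[Theorem 1]{HW24} obtained a rate.

\begin{thm*}[He--Wu]
For some $\delta\in(0,1)$,
\[
\E\left[\frac{|\log Z_0'(1)|}{4\pi(g-1)}\right]=O(g^{-\delta}).
\]
\end{thm*}

\noindent They note that their method allows $\delta>0.1$, and they ask for the optimal value. Subsequent work treats the leading order of the determinant under local convergence \cite{GLN26} and on surfaces with many cusps \cite{W26}, and the average mass of the closely related Brownian loop measure \cite{HoW26}. We know of no improvement of the rate above. Our first result shows that the optimal value is $\delta=1$, and gives the behaviour to all orders.

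\begin{theorem}\label{t-main}
There are real numbers $a_1>0,a_2,a_3,\dots$ such that for every $n\geq1$,
\[
\E\left[\frac{|\log Z_0'(1)|}{4\pi(g-1)}\right]=\frac{a_1}{g}+\frac{a_2}{g^2}+\dots+\frac{a_n}{g^n}+O_n\left(\frac1{g^{n+1}}\right).
\]
\end{theorem}

The constant $a_1$ comes from a limit law. Let $\Pi$ be the Poisson process on $(0,\infty)$ with the Mirzakhani--Petri intensity $d\nu=\frac{\cosh\ell-1}{\ell}d\ell$. Put
\[
f(\ell)=-2\sum_{k\geq1}\log(1-e^{-k\ell}),\qquad c_0=\sum_{k\geq2}\frac1k\log\frac{\sin(\pi/k)}{\pi/k}\approx-0.3558,
\]
\[
W_\infty=c_0-\lim_{u\to\infty}\Big(\sum_{\ell\in\Pi,\ \ell\leq u}f(\ell)-\int_0^uf\,d\nu\Big).
\]
The limit exists almost surely because $\int_1^\infty f^2d\nu<\infty$, and $W_\infty$ has mean $c_0$. Equivalently, with $\gamma_0$ denoting Euler's constant,
\[
e^{W_\infty}=\lim_{u\to\infty}e^{\gamma_0}u\prod_{\ell\in\Pi,\ \ell\leq u}\ \prod_{k\geq1}(1-e^{-k\ell})^2 .
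\]

\begin{theorem}\label{t-law}
As $g\to\infty$, $\log Z_0'(1)$ converges in distribution to $W_\infty$, and for every $\beta\in(0,2)$,
\[
\E\big[|\log Z_0'(1)|^\beta\big]\longrightarrow\mathbb E|W_\infty|^\beta\in(0,\infty).
\]
\end{theorem}

\noindent Thus $a_1=\mathbb E|W_\infty|/4\pi$. The range of $\beta$ is sharp, since the expectation is infinite for $\beta\geq2$ by \cite[Theorem 2]{HW24}. Similar limit laws occur for $L(1,\chi)$ \cite{GS03} and for spanning trees of random regular graphs \cite{GKW14}.

Theorem \ref{t-main} is one case of a general expansion. Call $\phi:\R\to\mathbb C$ \emph{admissible} if $\phi=\phi_1+\phi_2$, where $\phi_2$ has compact support and bounded variation, $\phi_1$ is smooth, and for some $\beta\in(0,2)$ and $s\geq0$,
\[
|\phi_1^{(j)}(x)|\leq C_j\big((1+|x|)^\beta+e^{sx}\big)\qquad(j\geq0,\ x\in\R).
\]
Examples are $x$, $|x|^\beta$ with $0<\beta<2$, $e^{sx}$ with $\operatorname{Re}s\geq0$, and indicator functions of intervals.

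\begin{theorem}\label{t-exp}
For each admissible $\phi$ there are numbers $b_j(\phi)$ such that for every $n\geq1$,
\[
\E\big[\phi(\log Z_0'(1))\big]=\mathbb E[\phi(W_\infty)]+\sum_{j=1}^{n}\frac{b_j(\phi)}{g^j}+O_{n,\phi}\left(\frac1{g^{n+1}}\right).
\]
\end{theorem}

\begin{corollary}\label{c-det}
We have $\E[\log\det(\Delta_X)]=4\pi E(g-1)+c_0+O(1/g)$, and for fixed $s$ with $\operatorname{Re}s\geq0$,
\[
\E\big[\det(\Delta_X)^s\big]=e^{4\pi E(g-1)s}\exp\Big(c_0s+\int_0^\infty(e^{-sf}-1+sf)\,d\nu\Big)\big(1+O(1/g)\big).
\]
Both error terms have asymptotic expansions in powers of $1/g$. For real $s<0$ the expectation of $\det(\Delta_X)^s$ is infinite. Moreover, for $\beta\in(0,2)$ and $\eps>0$,
\[
\E\left[\Big|\frac{\log\det(\Delta_X)}{4\pi(g-1)}\Big|^\beta\right]=E^\beta+\frac{\beta E^{\beta-1}c_0}{4\pi g}+O(g^{-2+\eps}).
\]
\end{corollary}

\noindent The last formula refines \cite[Theorem 2]{HW24}. We do not compute the higher coefficients, and we do not claim that the series converge.

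We start from the heat trace formula used in \cite{Nau23,HW24}. Geodesics are grouped by the subsurfaces they fill, as in \cite{MP19,WX22,AM23}, and a Poisson model for spectral statistics appears in \cite{RW23}. The expansions rest on the polynomial method of \cite{CGTV24,MPvH25}. Hide, Macera and Thomas \cite{HMT25} adapted it to the Weil--Petersson model, and their volume estimates are an essential input here. Three further steps are needed.
\begin{itemize}
\item High moments of sums over geodesics are bounded by comparing genus $g$ with a much smaller genus.
\item The logarithmic singularity at $\lambda=0$ is removed by dividing by the determinant of a small weighted graph.
\item Non-smooth test functions such as $|x|$ are handled by integrating by parts along commutators of twist flows, in the spirit of Malliavin calculus.
\end{itemize}

\subsection*{Notations.} The letters $C,c$ denote positive constants that may change from line to line. They are universal unless stated otherwise. We write $F_1\prec F_2$ or $F_2\succ F_1$ for $F_1\leq CF_2$. We put $W=\log Z_0'(1)$ and $\sys_*=\min\{1,\sys(X)\}$, where $\sys$ is the systole. The area of $U$ is $|U|$, and $\|\cdot\|_n$ is the $L^n$ norm for $\Prob$. From now on, sums over $\gamma$ run over \emph{unoriented} primitive closed geodesics.

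\subsection*{Plan of the paper.} Section \ref{s-pre} collects background and proves the moment bounds. Section \ref{s-law} proves Theorem \ref{t-law}, which already gives $\delta=1$. Section \ref{s-exp} proves the remaining results.

\section{Preliminary}\label{s-pre}

\subsection{Determinants of Laplacians}
Put
\[
h_t(\ell)=\frac{e^{-t/4}}{\sqrt{4\pi t}}\sum_{k\geq1}\frac{\ell\,e^{-k^2\ell^2/4t}}{\sinh(k\ell/2)},\qquad f_R(\ell)=\int_0^Rh_t(\ell)\frac{dt}t,
\]
and let $S_X(t)=\sum_\gamma h_t(\ell_\gamma)$ and $I_R=\sum_\gamma f_R(\ell_\gamma)$. Let $p_t(d)$ be the heat kernel of the hyperbolic plane at distance $d$. For $t\geq1$ we have \cite{DM88}
\begin{equation}\label{e-heat}
p_t(0)\prec e^{-t/4},\qquad p_t(d)\succ t^{-3/2}e^{-t/4-d/2-d^2/4t}.
\end{equation}
Selberg's trace formula reads $\Tr e^{-t\Delta_X}=S_X(t)+|X|\,p_t(0)$, and (see \cite{Nau23,HW24})
\[
W=\gamma_0-\int_0^1S_X(t)\frac{dt}t-\int_1^\infty(S_X(t)-1)\frac{dt}t .
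\]
Let $E_1(z)=\int_1^\infty e^{-zy}dy/y$. It follows that for every $R\geq1$,
\begin{equation}\label{e-W}
W=\gamma_0+\log R-I_R-\sum_{j\geq1}E_1(R\lambda_j)+|X|\int_R^\infty p_t(0)\frac{dt}t .
\end{equation}
The last term is $O(ge^{-R/4})$. Taking $R=4\log g$ gives, for every $X\in\M_g$,
\begin{equation}\label{e-upper}
W\leq\log\log g+C .
\end{equation}
We recall that $e^{-E_1(z)}=e^{\gamma_0}z+O(z^2)$ extends to an entire function, and that for $x>0$,
\begin{equation}\label{e-E1}
E_1(x)\leq e^{-x}\log(1+1/x),\qquad \frac x{1+x}\leq e^{-E_1(x)}\leq e^{\gamma_0}x .
\end{equation}
Also $f$ is comparable to $1/\ell$ on $(0,1]$ and to $e^{-\ell}$ on $[1,\infty)$.

\begin{lemma}\label{l-weights}
Let $t,R\geq1$.
\begin{enumerate}
\item $h_t(\ell)\prec e^{-t/4}/\ell$ and $0\leq f(\ell)-f_R(\ell)\prec e^{-R/4}/\ell$. In particular $f_R\geq f/2\geq e^{-\ell}$ on $(0,R/8]$ for large $R$. For $\ell\geq1$,
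\[
h_t(\ell)\prec t^{-1/2}\ell\,e^{-t/4-\ell/2-\ell^2/4t}\leq\ell e^{-\ell}.
\]
\item $h_R(\ell)+f_R(\ell)\prec\ell e^{-2\ell}$ for $\ell\geq6R$.
\item $\int h_R\,d\nu=1+O(e^{-R/4})$, and $\gamma_0+\log R-\int f_R\,d\nu\to c_0$ as $R\to\infty$.
\item $f_R'\leq-f_R/2$, and $|f_R^{(j)}(\ell)|\leq C_jR^{C_j}e^{-\ell}$ for $1/R\leq\ell\leq7R$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have
\[
f_R(\ell)=\sum_{k\geq1}\frac{2\,\pi_R(k\ell)}{k(e^{k\ell}-1)},\qquad \pi_R(v)=\int_0^R\frac{v\,e^{-(v-t)^2/4t}}{\sqrt{4\pi t^3}}\,dt .
\]
Since $\pi_\infty=1$, we get $f_\infty=f$. Now (1) follows from $\sinh y\succ y^2$ and the definition of $h_t$. For (2), note that $(v-t)^2/4t\geq v+v^2/(144t)$ when $v\geq6t$.

The term $k=1$ of $\int h_t\,d\nu$ equals $\operatorname{erf}(\sqrt t/2)$. For $k\geq2$ the $k$-th term is at most $k^{-2}e^{-t/4}$, because $\sinh(k\ell/2)\geq k\sinh^2(\ell/2)$. Integration by parts and $\Gamma'(\frac12)/\Gamma(\frac12)=-\gamma_0-\log4$ give
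\[
\gamma_0+\log R-\int_0^R\operatorname{erf}(\sqrt t/2)\frac{dt}t\longrightarrow0 .
\]
For $k\geq2$, expanding $\cosh$ in a power series gives
\[
\int_0^\infty\frac{2\,d\nu(\ell)}{e^{k\ell}-1}=\sum_{n\geq1}\frac{\zeta(2n)}{nk^{2n}}=\log\frac{\pi/k}{\sin(\pi/k)} .
\]
This proves (3).

The substitution $t=v^2y$ shows that $e^{-v/2}\pi_R(v)$ is decreasing. The remaining factor $1/\sinh(k\ell/2)$ has logarithmic derivative at most $-1/2$, so $f_R'\leq-f_R/2$. Differentiation under the integral gives $|\pi_R^{(j)}(v)|\leq C_j(v+1/v)^{j+1}$, and the rest of (4) follows.
\end{proof}

\subsection{Counting geodesics}
A compact hyperbolic surface $Y$, closed or with geodesic boundary, carries $O(|\chi(Y)|e^L)$ primitive closed geodesics of length at most $L$. This follows from \cite[Lemma 6.6.4]{Bus10}, the collar lemma and doubling. Hence for $L\geq1$,
\begin{equation}\label{e-T}
T_L(Y):=\sum_{\gamma\subset Y,\ \ell_\gamma\leq L}e^{-\ell_\gamma}\prec|\chi(Y)|\,L .
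\end{equation}
We write $T_L=T_L(X)$. With Lemma \ref{l-weights} we also get
\begin{equation}\label{e-tail}
\sum_{\ell_\gamma>L}(h_R+f_R)(\ell_\gamma)\prec ge^{-L/2}\quad(L\geq6R),\qquad \Tr e^{-\Delta_X}\prec g/\sys_* .
\end{equation}
We will use a standard form of the isoperimetric inequality.

\begin{lemma}\label{l-straight}
Let $U$ be a compact domain with piecewise smooth boundary in a complete hyperbolic surface without cusps. There is a compact subsurface $U^*$, possibly empty or equal to the whole surface, such that $|U\triangle U^*|\leq\ell(\partial U)$ and $\partial U^*$ consists of geodesics homotopic to distinct components of $\partial U$.
\end{lemma}

\begin{proof}
Homotope each component of $\partial U$ to its geodesic along perpendiculars in the annular cover, or to a point along rays if it is contractible. The area swept out is at most the length of the component. Add these homotopies to $U$ as chains modulo $2$.
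\end{proof}

In particular, Cheeger's inequality gives $\lambda_1\succ(\sys_*/g)^2$.

\subsection{The Weil--Petersson model}
Let $V_{g,n}(\x)$ be the Weil--Petersson volume of the moduli space of surfaces of genus $g$ with boundary lengths $\x=(x_1,\dots,x_n)$. Put $V_{g,n}=V_{g,n}(0)$, $V_g=V_{g,0}$, $|\x|=\sum x_i$ and $\sh(\x)=\prod\frac{\sinh(x_i/2)}{x_i/2}$.

Mirzakhani's integration formula \cite[Theorem 7.1]{Mir07} states the following. Sum a function $F\geq0$ of the lengths over the mapping class group orbit of an ordered simple multicurve. The integral of this sum over $\M_g$ is a symmetry constant in $(0,1]$ times $\int F(\x)V(\x)\prod x_i\,dx_i$, where $V(\x)$ is the volume of the moduli space of the cut surface. The same unfolding applies when $F$ depends on the hyperbolic structures of the pieces; see \cite{AM23}.

Mirzakhani and Petri \cite{MP19} proved that the numbers of primitive closed geodesics with lengths in finitely many disjoint bounded intervals converge jointly in distribution to the corresponding counts for $\Pi$. By \cite[Proposition 7]{HW24},
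\begin{equation}\label{e-sys}
\E[\sys_*^{-\beta}]\leq C_\beta\quad(0<\beta<2),\qquad \E[\sys_*^{-2}]=\infty .
\end{equation}

\subsection{Bounds on Weil--Petersson volumes}
Let $v(j)=(j-1)!\,(4\pi^2)^{j-1}/\sqrt j$. By \cite[Lemma 3.2]{Mir13} and \cite[Theorem 1.2]{MZ15},
\begin{equation}\label{e-vol}
V_{g,n}(\x)\leq\sh(\x)V_{g,n},\qquad V_{g,n}\prec v(2g-2+n),\qquad V_g\succ v(2g-2),
\end{equation}
and the three ratios
\begin{equation}\label{e-ratios}
\frac{V_{g,n}(\x)}{\sh(\x)V_{g,n}},\qquad\frac{V_{g-1,n+2}}{V_{g,n}},\qquad\frac{4\pi^2(2g-2+n)V_{g,n}}{V_{g,n+1}}
\end{equation}
are bounded by a universal constant. The next statement is a weak form of \cite[Theorem 4.2 and Lemma 4.18]{HMT25}; see also \cite[Theorems 2.5 and 2.6]{HHMTWZ26}.

\begin{theorem}[Hide--Macera--Thomas]\label{t-hmt}
Let $k\geq2$ be an integer, and let $n\leq k$ and $|\x|\leq k$. For each ratio in \eqref{e-ratios} there is a polynomial $P$ of degree at most $k$, with $P(0)=1$ and coefficients continuous in $\x$, such that the ratio differs from $P(1/g)$ by at most $(k^C/g)^{k+1}$ for all $g\geq k^C$.
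\end{theorem}

The basic tool of the polynomial method is the following consequence of Markov's inequality for polynomials.

\begin{lemma}\label{l-markov}
Let $P$ have degree at most $d$, and let $G\geq4d^2$ be an integer. If $|P(1/g)|\leq\eps$ for all integers $g\in[G,G^2]$, then $|P^{(j)}|\leq2\eps(2d^2G)^j$ on $[0,1/G]$ for all $j\geq0$.
\end{lemma}

\begin{proof}
On $[0,1/G]$ we have $\sup|P'|\leq2d^2G\sup|P|$, and every point is within $G^{-2}$ of one of the points $1/g$. So $\sup|P|\leq\eps+\frac12\sup|P|$. Now iterate Markov's inequality.
\end{proof}

\begin{lemma}\label{l-rho}
Let $q\geq2$, let $a,b,|\x|\leq q$, and suppose $m=2a-b\geq0$. Put
\[
\rho(g)=(8\pi^2g)^m\frac{V_{g-a,b}(\x)}{\sh(\x)V_g}.
\]
There is a polynomial $P$ of degree at most $2q$, with coefficients continuous in $\x$, such that for $g\geq q^C$,
\[
|\rho(g)-P(1/g)|\leq(q^C/g)^q,\qquad|\rho(g)-1|\leq q^C/g .
\]
\end{lemma}

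\begin{proof}
By Lemma \ref{l-markov}, the $j$-th coefficient of each polynomial in Theorem \ref{t-hmt} is at most $k^{Cj}$. Write
\[
\frac{V_{g-a,b}}{V_g}=\prod_{n=b}^{2a-1}\frac{V_{g-a,n}}{V_{g-a,n+1}}\ \prod_{i=0}^{a-1}\frac{V_{g-i-1,2i+2}}{V_{g-i,2i}} .
\]
Thus $\rho(g)$ is a product of $O(q)$ factors. Each is either $2g/(2g-2a-2+n)$ or a ratio \eqref{e-ratios} in genus $g-i$, with $i\leq q$ and $n\leq2q$. Take $k=\lfloor2q\rfloor$. Up to an error $(q^C/g)^{k+1}$, each factor is a function of $z=1/g$ that is holomorphic and equal to $1+O(q^C|z|)$ on a disc $|z|\leq q^{-C}$. After increasing $C$, the product of these functions is bounded by $2$ on such a disc. Let $P$ be its Taylor polynomial of degree $k$.
\end{proof}

We also need a variant of Mirzakhani's estimate for the Cheeger constant \cite[Section 4]{Mir13}. Define
\[
H(X)=\min_Y\frac1{|\chi(Y)|}\sum_{\alpha\subset\partial Y}\max\{1,\ell_\alpha\},
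\]
where $Y$ runs over the subsurfaces with geodesic boundary, not necessarily connected, with $1\leq|\chi(Y)|\leq g-1$.

\begin{lemma}\label{l-H}
For $k\geq4$ we have $\Prob(H\leq1/k)\prec e^{-k/10}$.
\end{lemma}

\begin{proof}
We may take $Y$ connected, by passing to a component. We may also take its complement connected. Indeed, if a complementary component $Y'$ has $|\chi(Y')|\geq g-1$, replace $Y$ by $X\setminus Y'$; otherwise replace $Y$ by the complementary component with the smallest ratio.

If $H\leq1/k$, then $j=|\chi(Y)|\geq k$ and $\ell(\partial Y)\leq j/4$. By the integration formula and \eqref{e-vol}, the expected number of such $Y$ with given $j$ is
\[
\prec\frac{v(j)v(2g-2-j)}{v(2g-2)}\sum_{n\geq1}e^{j/4}\frac{(j/4)^{2n}}{(2n)!}\prec\binom{2g-2}{j}^{-1}e^{j/2}\leq\Big(\frac{\sqrt e}2\Big)^j .
\]
Sum over $j\geq k$.
\end{proof}

\subsection{Hulls of sets of geodesics}
A \emph{block} is a compact set $K\subset X$ such that
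\begin{itemize}
\item $K$ is the disjoint union of a subsurface $K^\circ$ with geodesic boundary, possibly empty or disconnected, and some simple closed geodesics, called its \emph{circles};
\item $X\setminus K$ is connected and $|\chi(K)|<g-1$.
\end{itemize}

Let $\Lambda$ be a finite set or tuple of primitive closed geodesics. Suppose that a component of $X\setminus\Lambda$ has $|\chi|>g-1$. The complement of the open convex core of this component is the smallest block containing $\Lambda$. We call it the \emph{hull} $K(\Lambda)$ and put $m(\Lambda)=|\chi(K(\Lambda))|$. If there is no such component, we put $m(\Lambda)=\infty$.

Every circle of $K(\Lambda)$ belongs to $\Lambda$. Hence $m(\Lambda)=0$ exactly when $\Lambda$ consists of disjoint simple geodesics with connected complement. The boundary length of $X\setminus K(\Lambda)$ is at most twice the total length of $\Lambda$. If $\Lambda$ lies in a block $K$, then $K(\Lambda)\subset K$ is determined by the pair $(K,\Lambda)$, independently of the rest of $X$.

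Blocks of a given topological type $\kappa$ form one mapping class group orbit, because their complements are connected. The complement has genus $g-a$ and $b$ boundary components, with $2a-b=m=|\chi(\kappa)|$, and its boundary lengths $\x$ are determined by $K$. Let $\rho_K(g)$ be the quantity of Lemma \ref{l-rho} for these data. For $g\geq a+3$, the integration formula becomes
\begin{equation}\label{e-int}
\E\Big[\sum_{K\simeq\kappa}F(K)\Big]=(8\pi^2g)^{-m}\int F(K)\,\rho_K(g)\,d\mm_\kappa(K).
\end{equation}
Here $F$ is a function of the isometry class of $K$, and $\mm_\kappa$ is a positive measure that \emph{does not depend on $g$}. It is the product of the Weil--Petersson measure of $K^\circ$, the weight $\sh(\x)$, a factor $x\,dx$ for each cut curve, and a symmetry constant. If $\kappa$ has $j$ circles, then $\mm_\kappa=\mm_{\kappa^\circ}\otimes\nu^{\otimes j}/j!$.

We say that $\Lambda$ has \emph{size $q$} if it has at most $q$ members, each of length at most $q$. We work in ranges $q^C\leq g\leq e^q$ with $q\geq2$ and $C$ large, so $q$ is automatically large. In such a range there are at most $e^{3q^2}$ sets or tuples of size $q$.

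\begin{lemma}\label{l-hull}
\begin{enumerate}
\item If $m(\Lambda)=m<\infty$, then $K(\Lambda)^\circ$ is the hull of at most $4m$ members of $\Lambda$.
\item If $q^C\leq g\leq e^q$, then with probability $1-O(e^{-q^3})$ every $\Lambda$ of size $q$ has $m(\Lambda)\leq q^6$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The members lying in $K(\Lambda)^\circ$ have hull $K(\Lambda)^\circ$. Choose them one at a time, each not contained in the hull of the previous ones. For a pants decomposition of the current hull, count the pants and the curves, including boundary curves and circles. This count increases at each step and is at most $m+3m$.

(2) Let $S$ be the complement of the open convex cores of those components of $X\setminus\Lambda$ that have negative Euler characteristic. The components of $S\setminus\Lambda$ are discs and annuli, so the isoperimetric inequality gives $2\pi|\chi(S)|\leq2q^2$. The boundaries of the cores thus form a multicurve with at most $3|\chi(S)|+q$ components and length at most $2q^2$. It satisfies $\sum\max\{1,\ell_\alpha\}\leq4q^2$.

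Cut $X$ along this multicurve, and suppose $H>1/(10q^3)$. Then every union of pieces with $|\chi|\leq g-1$ has $|\chi|\leq40q^5$. Hence one piece has $|\chi|\geq2g-2-40q^5$, and it must be one of the cores. Now apply Lemma \ref{l-H}.
\end{proof}

\subsection{Moments of sums over geodesics}

\begin{proposition}\label{p-mom}
Let $q^C\leq g\leq e^q$ and $1\leq n,L,m_0\leq q$, with $n$ and $m_0$ integers.
\begin{enumerate}
\item Summing over $n$-tuples $\Lambda=(\gamma_1,\dots,\gamma_n)$ with lengths at most $q$,
\[
\E\Big[\sum_{m(\Lambda)\geq m_0}e^{-\ell_{\gamma_1}-\dots-\ell_{\gamma_n}}\Big]\leq q^{C(n+m_0)}g^{-m_0}.
\]
\item The probability that some set of at most $q$ geodesics, each of length at most $\log q$, has $m\geq m_0$ is at most $(q^C/g)^{m_0}$.
\item $\|T_L\|_n\prec nL$.
\item If $\omega$ is real, supported in $(0,q]$, and $|\omega(\ell)|\leq qe^{-\ell}$, then
\[
\Big\|\sum_\gamma\omega(\ell_\gamma)-\int\omega\,d\nu\Big\|_2^2=\int\omega^2d\nu+O(q^C/g).
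\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma \ref{l-hull}(2), tuples with $m(\Lambda)>q^6$ contribute $O(e^{3q^2-q^3})\leq g^{-q}$ to each expectation, and we discard them. The remaining hulls have $a,b,|\x|\leq q^7$. So there is an integer $g_1\leq q^C$ such that $\frac12\leq\rho_K(g)\leq2$ for all $g\geq g_1$. For $r\leq q$ and $m\leq q^6$ put
\[
M_{r,m}=\sum_{|\chi(\kappa)|=m}\int\sum_{K(\gamma_1,\dots,\gamma_r)=K}e^{-\ell_{\gamma_1}-\dots-\ell_{\gamma_r}}\,d\mm_\kappa(K),
\]
with all lengths at most $q$. This number does not depend on the genus. We apply \eqref{e-int} \emph{in genus $g_1$}, where $T_q\leq Cg_1q$ everywhere by \eqref{e-T}, and find
\begin{equation}\label{e-M}
M_{r,m}\leq2(8\pi^2g_1)^m(Cg_1q)^r\leq2q^{C(m+r)}.
\end{equation}
Applying \eqref{e-int} in genus $g$ and summing over $m\geq m_0$ gives (1).

For (2), Lemma \ref{l-hull}(1) provides a tuple of $r\leq4m$ geodesics with the same value of $m$, and its weight is at least $q^{-4m}$. Hence the probability is at most
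\[
g^{-q}+2\sum_{m\geq m_0}\ \sum_{r\leq4m}q^{4m}g^{-m}M_{r,m}\leq(q^C/g)^{m_0}.
\]

For (3), expand $T_L^n$ as a sum over tuples. Consider a tuple whose hull $K$ has $j$ circles and $|\chi(K)|=m$. Select $j$ entries that are the circles, and $r\leq4m$ further entries with hull $K^\circ$. There are at most $n^{j+r}$ choices of positions. Every other entry lies in $K$, and the sum over it is at most $CL(m+n)$ by \eqref{e-T}. Since $\int_0^Le^{-\ell}d\nu\leq L$, the product form of $\mm_\kappa$ gives
\[
\E[T_L^n]\leq1+2\sum_{m}\sum_{j\leq n}\sum_{r\leq4m}g^{-m}n^{j+r}M_{r,m}\frac{L^j}{j!}\big(CL(m+n)\big)^{n-j}.
\]
By \eqref{e-M} and $(m+n)^{n-j}\leq n^{n-j}e^m$, this is at most $(CnL)^n\sum_m(q^C/g)^m$.

For (4), compute the first two moments. By (1), tuples with $m\geq1$ contribute $O(q^C/g)$. The others consist of one or two circles, and for them we use \eqref{e-int} with $\rho_K(g)=1+O(q^C/g)$.
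\end{proof}

\section{Proof of Theorem \ref{t-law}}\label{s-law}

Take $R=\log^2g$, and use Proposition \ref{p-mom} with $q=R^2$. Fix $\beta\in(1,2)$.

We first show that the eigenvalue term in \eqref{e-W} is negligible. Let $\Sigma=\sum_{j\geq1}e^{-R\lambda_j}$. The trace formula, Lemma \ref{l-weights} and \eqref{e-tail} give
\[
\Sigma=\sum_{1<\ell_\gamma\leq6R}h_R(\ell_\gamma)-\int_1^{6R}h_R\,d\nu+O(ge^{-R/4}/\sys_*),\qquad\int_1^{6R}h_R^2\,d\nu\prec e^{-R/4}.
\]
By Proposition \ref{p-mom}(4) and \eqref{e-sys}, $\|\Sigma\|_{\beta'}=O(R^Cg^{-1/2})$ for each fixed $\beta'<2$. By \eqref{e-E1} and $\lambda_1\succ(\sys_*/g)^2$,
\[
0\leq\sum_{j\geq1}E_1(R\lambda_j)\prec\Sigma\cdot\log(g/\sys_*).
\]
H\"older's inequality and \eqref{e-sys} show that this tends to $0$ in $L^\beta$.

Now fix $u\geq1$, and put
\[
W_u=c_0-\sum_{\ell_\gamma\leq u}f(\ell_\gamma)+\int_0^uf\,d\nu .
\]
The sum $\sum_{\ell_\gamma\leq u}1/\ell_\gamma\leq e^uT_u/\sys_*$ is bounded in $L^\beta$ as $g\to\infty$, by Proposition \ref{p-mom}(3), \eqref{e-sys} and H\"older's inequality. Hence $W_u$ is bounded in $L^\beta$. Moreover, replacing $f$ by $f_R$ on $(0,u]$ costs $o(1)$ in $L^\beta$, by Lemma \ref{l-weights}(1). So \eqref{e-W}, \eqref{e-tail} and Lemma \ref{l-weights} give, in $L^\beta$,
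\[
W-W_u=\int_u^{6R}f_R\,d\nu-\sum_{u<\ell_\gamma\leq6R}f_R(\ell_\gamma)+o(1).
\]
By Proposition \ref{p-mom}(4),
\[
\limsup_{g\to\infty}\|W-W_u\|_\beta\leq\Big(\int_u^\infty f^2d\nu\Big)^{1/2},
\]
and the right side tends to $0$ as $u\to\infty$.

For fixed $u$, the Mirzakhani--Petri theorem shows that $W_u$ converges in distribution to the same expression formed with $\Pi$; the singularity of $f$ at $0$ is harmless by \eqref{e-sys}. Letting $u\to\infty$, we conclude that $W$ converges in distribution to $W_\infty$. We have also shown that $\|W\|_\beta$ stays bounded for every $\beta<2$, so the moments converge. Their limits are positive because $W_\infty$ is not constant. \qed

\section{Proof of Theorems \ref{t-main} and \ref{t-exp}}\label{s-exp}

Throughout this section $G$ is a large integer, and
\[
G\leq g\leq G^3,\qquad R=\log^{10}G,\qquad u=\sqrt{\log G}.
\]
The letter $N$ denotes a fixed positive integer. Constants, and the threshold for $G$, may depend on $N$ and on the test functions, and all estimates are uniform in $g$. We write $G^{-\infty}$ for a quantity that decays faster than every power of $G$. Note that $R$ and $e^u$ are $G^{o(1)}$, and that $e^u$ exceeds every fixed power of $R$.

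Let $\Gamma$ and $\Lambda_u$ be the sets of primitive closed geodesics of length at most $1$ and at most $u$, respectively. Apply Lemma \ref{l-H}, and Proposition \ref{p-mom}(3) with $n=\lceil\log^{3/2}G\rceil$. Outside a set of probability $G^{-\infty}$ we have
\begin{equation}\label{e-good}
H>\log^{-2}G,\qquad\#\Gamma\leq\log^2G,\qquad T_{6R}\leq R^2,\qquad\#\Lambda_u\leq e^{2u}.
\end{equation}
Proposition \ref{p-mom}(2) with $q=e^{2u}$ then gives
\begin{equation}\label{e-mN}
\Prob(m(\Gamma)>N)\leq\Prob(m(\Lambda_u)>N)\leq G^{-N}.
\end{equation}

Our goal is to approximate $\E[\phi(W)]$, on the range $G\leq g\leq G^3$, by a polynomial in $1/g$ of degree $G^{o(1)}$.

\subsection{Local statistics}
A \emph{local statistic of size $q$} is a function, defined in all genera, of the form
\[
\Phi(X)=\sum_{\Lambda\text{ of size }q}F(X,\Lambda),\qquad|F|\leq e^q,
\]
where $F(X,\Lambda)$ depends only on the isometry class of the pair $(K(\Lambda),\Lambda)$ whenever $m(\Lambda)<\infty$. The empty set is allowed in the sum.

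A polynomial of degree at most $q$, with coefficients at most $e^q$, in at most $q$ local statistics of size $q$ is a local statistic of size $q^C$. To see this, expand it and group the terms by the union of the sets $\Lambda$ that occur.

\begin{lemma}\label{l-poly}
For each local statistic $\Phi$ of size $q$ there is a polynomial $P$ of degree at most $q^C$ such that $|\E[\Phi]-P(1/g)|\leq e^{-q}$ whenever $q^C\leq g\leq e^q$.
\end{lemma}

\begin{proof}
By Lemma \ref{l-hull}(2), the sets with $m(\Lambda)>q^6$ contribute $O(e^{4q^2-q^3})$. Group the other sets by their hulls and apply \eqref{e-int}. Then replace $\rho_K(g)$ by the polynomial of Lemma \ref{l-rho}, used with parameter $q^7$. The result is a polynomial in $1/g$ of degree at most $q^C$. Since $\rho_K(g)\geq\frac12$, the replacement costs at most $2e^{-q^7}\E[\sum_\Lambda|F|]\leq2e^{4q^2-q^7}$.
\end{proof}

\begin{lemma}\label{l-cut}
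Let $T=\sum_{\ell_\gamma\leq q}\omega(\ell_\gamma)$ with $0\leq\omega(\ell)\leq qe^{-\ell}$. There are a function $\theta:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$, and a local statistic $\Theta$ of size $q^C$, such that $\|\Theta-\theta(T)\|_1\leq e^{-q}$ whenever $q^C\leq g\leq e^q$.
\end{lemma}

\begin{proof}
Let $M=q^7$. Apply Jackson's theorem to an even Lipschitz function of $\sqrt{x/M}$. This gives a polynomial $Q_0(x)$ of degree $O(\sqrt M)$ with values in $[\frac23,1]$ on $[0,1]$, in $[0,1]$ on $[1,2]$, and in $[0,\frac13]$ on $[2,M]$. Put
\[
Q=\sum_{i>d/2}\binom di Q_0^i(1-Q_0)^{d-i},\qquad d=\lceil36q\rceil .
\]
Then $Q$ has degree at most $n=\lceil Cq^{9/2}\rceil$, and $0\leq Q\leq1$ on $[0,M]$. By Hoeffding's inequality, $Q\geq1-e^{-2q}$ on $[0,1]$ and $Q\leq e^{-2q}$ on $[2,M]$. Let $\theta=Q$ on $(1,2)$, and let $\Theta=Q(T)$.

The coefficients of $Q$ are at most $C^n$, so $\Theta$ is a local statistic of size $q^C$. By the extremal property of Chebyshev polynomials, $|Q(x)|\leq(4x/M)^n$ for $x\geq M$. Proposition \ref{p-mom}(3) gives $\|T\|_n\prec nq^2$. So the event $T>M$ contributes at most $(Cnq^2/M)^n\leq e^{-n}$.
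\end{proof}

\subsection{Small eigenvalues}
The members of $\Gamma$ are simple and disjoint. Suppose that $m(\Gamma)\leq N$. Let $Y_0,\dots,Y_r$ be the components of $X\setminus\Gamma$, with $Y_0=X\setminus K(\Gamma)$, so that $r\leq N$. On $\R^{r+1}$ consider the quadratic form
\[
\mathcal Q(c)=\sum_{\gamma\in\Gamma}\ell_\gamma(c_{\gamma^+}-c_{\gamma^-})^2,
\]
where $\gamma^\pm$ are the indices of the components on the two sides of $\gamma$. Let $0=\mu_0<\mu_1\leq\dots\leq\mu_r$ be its eigenvalues, and put $\tau=\mu_1\cdots\mu_r$, with $\tau=1$ if $r=0$. Then $\tau$ depends only on $(K(\Gamma),\Gamma)$. The underlying graph is connected and has at most $3N$ edges that are not loops. Hence
\begin{equation}\label{e-mu}
\sys_*/(N+1)^2\leq\mu_j\leq6N\qquad(1\leq j\leq r).
\end{equation}
The next lemma is a version of the comparisons of Schoen--Wolpert--Yau \cite{SWY80} and Burger \cite{Bur90} that is uniform in the genus.

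\begin{lemma}\label{l-small}
Suppose $m(\Gamma)\leq N$. Then $\lambda_j\prec\mu_j$ for $1\leq j\leq r$. If in addition $H>1/k$ and $\#\Gamma\leq k$ for some $k\geq1$, then $\lambda_j\succ k^{-4}\mu_j$ for $1\leq j\leq r$, and $\lambda_{r+1}\succ k^{-4}$.
\end{lemma}

\begin{proof}
A standard half-collar of $\gamma\in\Gamma$ has area $\ell_\gamma/\sinh(\ell_\gamma/2)\in[1,2]$. So the part of $Y_i$ outside the collars has area at least $2\pi-6$. Given $c$, take the function that equals $c_i$ on this part and is harmonic in the collars. Its energy is $O(\mathcal Q(c))$ and its squared norm is $\succ|c|^2$. The upper bound follows by min-max.

For the lower bounds, we first estimate the Neumann Cheeger constant of $Y_i$. Let $U\subset Y_i$ have $|U|\leq|Y_i|/2$ and relative boundary length $l$. Lemma \ref{l-straight} in $X$ and the definition of $H$ give
\[
|U|\leq(2\pi k+1)(l+2\#\Gamma).
\]
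This is $O(k^2l)$ if $l>\frac12$ or $\Gamma=\emptyset$. Otherwise, apply Lemma \ref{l-straight} to the double of $U$ in the double of $Y_i$. By the collar lemma, the only simple closed geodesics of length at most $1$ there are the components of $\partial Y_i$. So $U^*\cap Y_i$ is empty or all of $Y_i$, and $|U|\leq2l$. By Cheeger's inequality, the first nonzero Neumann eigenvalue of every $Y_i$ is at least $\lambda_*=ck^{-4}\leq1$.

Let $F\in H^1(X)$ have mean $c_i$ on $Y_i$, and regard $c$ also as a piecewise constant function. Then
\begin{equation}\label{e-poin}
\|F-c\|^2\leq\lambda_*^{-1}\|\nabla F\|^2,
\end{equation}
which gives $\lambda_{r+1}\geq\lambda_*$. On a half-collar $\mathcal C\subset Y_i$ of $\gamma$, let $\bar F(y)$ be the mean of $F$ over the circle at distance $y$ from $\gamma$. By Cauchy--Schwarz, $|\bar F(y)-\bar F(0)|^2\leq\frac\pi{2\ell_\gamma}\int_{\mathcal C}|\nabla F|^2$. Averaging over $\mathcal C$ gives
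\[
\ell_\gamma|\bar F(0)-c_i|^2\prec\int_{\mathcal C}\big(|\nabla F|^2+|F-c_i|^2\big).
\]
Summing over all half-collars, we get $\mathcal Q(c)\prec\lambda_*^{-1}\|\nabla F\|^2$.

Now let $1\leq j\leq r$. By \eqref{e-mu} we may assume $\lambda_j<\lambda_*/2$. By \eqref{e-poin}, the map $F\mapsto c$ is injective on the span of the first $j+1$ eigenfunctions. So this span contains some $F$ with $c\neq0$ and $\mathcal Q(c)\geq\mu_j|c|^2$. Let $F_0$ be $F$ minus its mean over $X$. Then $\|\nabla F\|^2\leq\lambda_j\|F_0\|^2$. Comparing $F$ with its mean $c_0$ on $Y_0$, we get
\[
\|F_0\|^2\leq\|F-c\|^2+\sum_{i\geq1}|Y_i|(c_i-c_0)^2\leq\tfrac12\|F_0\|^2+4\pi N|c|^2 .
\]
Hence $\mu_j|c|^2\prec\lambda_*^{-1}\lambda_j|c|^2$.
\end{proof}

\subsection{Smooth test functions}

\begin{proposition}\label{p-smooth}
Fix $\beta\in(0,2)$ and $s\geq0$. Let $\phi_G$ be smooth functions such that, for each fixed $j\geq0$,
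\[
|\phi_G^{(j)}(x)|\leq G^{o(1)}\big((1+|x|)^\beta+e^{sx}\big).
\]
For every $N$ there is a polynomial $P_G$ of degree $G^{o(1)}$ such that $|\E[\phi_G(W)]-P_G(1/g)|\leq G^{-N}$ for $G\leq g\leq G^3$.
\end{proposition}

\begin{proof}
Let $\Omega$ be the event
\[
T_{6R}\leq2R^2,\qquad\sys_*\geq G^{-N},\qquad m(\Gamma)\leq N,
\]
and let $\Omega'\subset\Omega$ be the part where \eqref{e-good} also holds. By \eqref{e-sys} and \eqref{e-mN}, the complement of $\Omega'$ has probability $O(G^{-N})$, while $\Prob(\Omega\setminus\Omega')=G^{-\infty}$. On $\Omega$, Lemma \ref{l-weights}(1) and \eqref{e-tail} give $\Tr e^{-R\Delta_X}\prec R^3$.

\emph{Step 1: the eigenvalue factor is nearly a local statistic.} The function
\[
\mathcal F(z)=\exp\Big(|X|\int_R^\infty p_t(0)e^{-zt/R}\frac{dt}t\Big)\prod_{j\geq0}e^{-E_1(R\lambda_j+z)}
\]
is holomorphic for $|z|\leq10$. Put $B=\mathcal F'(0)>0$. By \eqref{e-W},
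\begin{equation}\label{e-WB}
W=\log R-I_R+\log B .
\end{equation}
We have $|e^{-E_1(x+z)}|\leq\exp(Ce^{-x})$ for $x\geq0$ and $|z|\leq10$. Thus $|\mathcal F|\leq e^{CR^3}$ on this disc when $X\in\Omega$.

Interpolate $\mathcal F$ at the points $z_i=1+i/n$, $1\leq i\leq n=\lceil R^4\rceil$. By Hermite's formula, the error on $|z|\leq1$ is $O(e^{CR^3}(3/8)^n)$. Hence there are numbers $w_i$, independent of $X$, with $|w_i|\leq(3n)^n\leq e^{R^5}$ and
\[
\Big|B-\sum_iw_i\mathcal F(z_i)\Big|\leq e^{-2R}\quad\text{on }\Omega .
\]
By the trace formula, $\mathcal F(z_i)=e^{-J_i}$, where $J_i=\int_R^\infty S_X(t)e^{-z_it/R}dt/t$. On $\Omega$ we have $0\leq J_i\prec R^3$.

Restrict this integral to $t\leq R^7$ and to geodesics with $G^{-N}\leq\ell_\gamma\leq6R^7$. The result is a local statistic of size $R^C$. By \eqref{e-tail}, it differs from $J_i$ by $O(R^3e^{-R^6})$ on $\Omega$. Finally, replace the exponential by its Taylor polynomial of degree $\lceil R^6\rceil$. We obtain a local statistic $\Phi_0$ of size $R^C$ with $|\Phi_0-B|\leq e^{-R}$ on $\Omega$.

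\emph{Step 2: normalizing $B$.} By \eqref{e-E1} and Lemma \ref{l-small}, $B/\tau\prec R^N$ on $\Omega$. On $\Omega'$, apply Lemma \ref{l-small} with $k=\log^2G$. It gives $R\lambda_j\succ\mu_j$ for $j\leq r$, and $R\lambda_{r+1}\succ\log^2G$. By \eqref{e-tail},
\[
\sum_{j>r}E_1(R\lambda_j)\leq e^{-(R-1)\lambda_{r+1}}\Tr e^{-\Delta_X}\leq1 .
\]
Together with \eqref{e-E1} and \eqref{e-mu}, this gives $B/\tau\geq c_*$ on $\Omega'$, where $c_*>0$ depends only on $N$.

\emph{Step 3: approximating the test function.} Put
\[
b=\log R+\log\tau-\sum_{\gamma\in\Gamma}f_R(\ell_\gamma),\qquad I'=\sum_{1<\ell_\gamma\leq6R}f_R(\ell_\gamma).
\]
On $\Omega$ we have $-G^{N+1}\leq b\leq2\log R$ and $0\leq I'\leq R^3$. By \eqref{e-WB} and \eqref{e-tail},
\[
W=b-I'+\log(B/\tau)+G^{-\infty}.
\]
Let $\vartheta_0$ be a fixed smooth function that equals $0$ on $(-\infty,c_*/4]$ and $1$ on $[c_*/2,\infty)$. On the rectangle $[0,R^3]\times[-1,R^{N+1}]$ define
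\[
\psi_b(v,w)=\vartheta_0(w)\,\phi_G(b-v+\log w).
\]
For $b$ in the range above, each fixed derivative of $\psi_b$ is $O(G^{2N+3})$. By Jackson's theorem in two variables, for every $\eps>0$ and large $G$ there is a polynomial of degree at most $G^\eps$ within $G^{-N}$ of $\psi_b$. Hence there is such a polynomial $Q_b$ of degree $G^{o(1)}$, the bound being uniform in $b$. We may take it linear in $\psi_b$, and its coefficients are at most $\exp(G^{o(1)})$.

Consider
\[
\mathbf 1_{\{\sys_*\geq G^{-N},\ m(\Gamma)\leq N\}}\,Q_b(I',\Phi_0/\tau).
\]
This is a polynomial in the local statistics $I'$ and $\Phi_0$. Each of its coefficients is a function $F(\Gamma)$ that depends only on $(K(\Gamma),\Gamma)$. For $\Lambda\subset\Gamma$ with $\#\Lambda\leq R^3$, define $F(\Lambda)$ by the same recipe, with $\Lambda$ in place of $\Gamma$ and its shortest length in place of the systole. By \eqref{e-mu}, $|F(\Lambda)|\leq\exp(G^{o(1)})$. Replace $F(\Gamma)$ by the local statistic
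\[
\sum_{\Lambda\subset\Gamma,\ \#\Lambda\leq R^3}\ \sum_{\Lambda'\subset\Lambda}(-1)^{\#(\Lambda\setminus\Lambda')}F(\Lambda').
\]
(Inclusion--exclusion over short geodesics is also used in \cite{LW24}.) This equals $F(\Gamma)$ when $\#\Gamma\leq R^3$, and in particular when $T_{6R}\leq2R^2$. We obtain a local statistic $\Phi_1$ of size $q=G^{o(1)}$, where we may take $q\geq6R$, such that
\begin{itemize}
\item $|\Phi_1-\phi_G(W)|\leq2G^{-N}$ on $\Omega'$;
\item $|\Phi_1|\prec G^{2N+3}$ on $\Omega$;
\item $\Phi_1=0$ on $\{T_{6R}\leq2R^2\}\setminus\Omega$;
\item $|\Phi_1|\leq e^{4q^2}$ everywhere on $\M_g$.
\end{itemize}

\emph{Step 4: the cutoff.} Apply Lemma \ref{l-cut} to $T=T_{6R}/R^2$, with parameter $q^3$. Then $\Phi=\Phi_1\Theta$ is a local statistic of size $G^{o(1)}$, and $\|\Phi-\Phi_1\theta(T)\|_1\leq e^{-q}$. The function $\Phi_1\theta(T)$ vanishes outside $\Omega$ and equals $\Phi_1$ on $\Omega'$.

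Fix $p>1$ with $p\beta<2$. By Theorem \ref{t-law} and \eqref{e-upper}, $\|\phi_G(W)\|_p\leq G^{o(1)}$. So H\"older's inequality gives
\[
\|\Phi-\phi_G(W)\|_1\leq2G^{-N}+G^{-\infty}+G^{o(1)-N(1-1/p)}.
\]
Since $N$ is arbitrary, Lemma \ref{l-poly} finishes the proof.
\end{proof}

\subsection{Decay of the characteristic function}
The function $|x|$ is not smooth, so we need to know that the law of $W$ has no structure at small scales.

\begin{proposition}\label{p-cramer}
Fix $\psi\in C_c^\infty(\R)$, $\eps>0$ and $N$. For large $G$,
\[
\big|\E[\psi(W)e^{i\xi W}]\big|\leq G^{-N}\qquad(G^\eps\leq|\xi|\leq G^N).
\]
\end{proposition}

The proof occupies the rest of this subsection.

\subsubsection{A smooth substitute for $W$}
Fix a smooth nonincreasing function $\vartheta_1$ that equals $1$ on $[0,6]$ and $0$ on $[7,\infty)$. Put
\[
\tilde f(\ell)=\vartheta_1(\ell/R)f_R(\ell),\qquad\tW=\gamma_0+\log R-\sum_\gamma\tilde f(\ell_\gamma).
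\]
The function $\tW$ is smooth on $\M_g$, and it equals $\gamma_0+\log R-I_R+G^{-\infty}$ by \eqref{e-tail}. Choose $D$ such that $\psi$ vanishes on $(-\infty,1-D]$, and let $\mathcal A=\{\tW\geq-D\}$.

\begin{lemma}\label{l-A}
On $\mathcal A$ we have
\[
\sys_*\succ1/\log R,\qquad T_{7R}\prec\log R,\qquad\operatorname{diam}X\leq R,\qquad W=\tW+G^{-\infty}.
\]
Outside $\mathcal A$ we have $\psi(W)=\psi(\tW)=0$.
\end{lemma}

\begin{proof}
The last statement holds because $W\leq\tW+G^{-\infty}$ by \eqref{e-W}. On $\mathcal A$ we have $I_R\leq\log R+C$, which bounds the systole by Lemma \ref{l-weights}(1).

Let $R_0=13\log G$. The trace formula gives
\[
I_R\geq\log(R/R_0)+\int_{R_0}^Re^{-t\lambda_1}\frac{dt}t-o(1).
\]
So the integral is at most $\log R_0+C$. If $\lambda_1\leq R_0^{-3}$, its part over $[R_0,R_0^3]$ would be at least $2\log R_0-1$. Hence $\lambda_1>R_0^{-3}$.

By \eqref{e-tail} it follows that $\Tr e^{-R\Delta_X}=1+G^{-\infty}$, and then $W=\tW+G^{-\infty}$ by \eqref{e-W} and \eqref{e-E1}. By Lemma \ref{l-weights}(1),
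\[
T_{7R}\leq I_{56R}\leq I_R+(\log56)\Tr e^{-R\Delta_X}\prec\log R .
\]
Finally, Buser's inequality $\lambda_1\leq2h+10h^2$ \cite{Bus82} shows that the Cheeger constant satisfies $h\succ R_0^{-3}$. Balls grow at exponential rate at least $h$ until they cover half of $X$. So $\operatorname{diam}X\prec R_0^3\log(g/\sys_*)\prec\log^4G$.
\end{proof}

\subsubsection{An isolated short geodesic}
For a simple closed geodesic $\alpha$, let $J(\alpha)=\sum e^{-\ell_\gamma}$, summed over the $\gamma$ of length at most $7R$ that cross $\alpha$ transversally.

\begin{lemma}\label{l-alpha}
Outside a set of probability $O(G^{-N})$, every $X\in\mathcal A$ has a simple nonseparating closed geodesic $\alpha$ with $\ell_\alpha\leq u$ and $J(\alpha)\leq e^{-4u}$.
\end{lemma}

\begin{proof}
Let $t=u/6$ and $T^*=\sum_{\ell_\gamma\leq u}\min\{1,h_t(\ell_\gamma)\}$.

\emph{Step 1: $T^*>\frac14$ outside a set of probability $G^{-\infty}$.} We again compare with a smaller genus. Let $G_0=\lfloor e^{t/10}\rfloor$. On \emph{every} surface of genus at most $G_0^2$, the trace formula and \eqref{e-tail} give
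\[
\sum_{\ell_\gamma\leq u}h_t(\ell_\gamma)\geq1-O(G_0^2e^{-t/4}).
\]
So $T^*\geq\frac12$ on all these surfaces.

Apply Lemma \ref{l-cut} to $4T^*$ with $q=\log^2G$, and then Lemma \ref{l-poly}. We get a polynomial $P$ of degree at most $q^C$ such that the expectation of $\theta(4T^*)$ in genus $g'$ is $P(1/g')+O(e^{-q})$, for all $G_0\leq g'\leq G^3$. This expectation vanishes for $g'\leq G_0^2$, and $G_0$ exceeds every fixed power of $q$. By Lemma \ref{l-markov}, $|P|\prec e^{-q}$ on $[0,1/G_0]$. Hence $\Prob(T^*\leq\frac14)\leq\E[\theta(4T^*)]\prec e^{-q}$.

\emph{Step 2: the hull $K=K(\Lambda_u)$ has many circles.} By \eqref{e-mN} we may assume $m(\Lambda_u)\leq N$. By Lemma \ref{l-hull}(1), $\ell(\partial K^\circ)\leq8Nu$. Let $Y$ be a component of $K^\circ$, and let $\hat Y$ be the complete surface obtained by attaching funnels to $Y$.

By Lemma \ref{l-straight}, a compact domain $U\subset\hat Y$ satisfies either $|U|\leq\ell(\partial U)$, or both $\ell(\partial U)\geq\sys_*$ and $|U|\leq2\pi N+\ell(\partial U)$. So the spectrum of $\hat Y$ lies above $c\sys_*^2$. Its heat kernel therefore satisfies
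\[
p_t^{\hat Y}(x,x)\leq e^{-c\sys_*^2(t-1)}p_1^{\hat Y}(x,x)\prec\sys_*^{-2}e^{-c\sys_*^2t}.
\]
Integrate this over the $1$-neighbourhood of $Y$, which has area $O(u)$, and unfold the sum over $\pi_1(Y)$. Keep only the strip of width $1$ around each primitive axis, where the displacement is at most $\ell_\gamma+2$. Using $\sys_*\succ1/\log R$, we get
\[
\sum_{\gamma\subset Y}\ell_\gamma\,p_t(\ell_\gamma+2)\prec u\,(\log R)^2e^{-ct/\log^2R}.
\]
For $1\leq\ell\leq u$ we have $h_t(\ell)\prec t\,\ell\,p_t(\ell+2)$, by \eqref{e-heat} and Lemma \ref{l-weights}(1). Also, any single geodesic contributes $O(e^{-t/4}\log R)=o(1)$ to $T^*$, and $K^\circ$ contains at most $3N$ geodesics of length at most $1$. So the geodesics in $K^\circ$ contribute $o(1)$ to $T^*$ in total. If $T^*>\frac14$, then $K$ must have at least $k=3N+3$ circles. These are disjoint, simple, nonseparating, and of length at most $u$.

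\emph{Step 3: one of the circles is rarely crossed.} Consider the tuples $\Lambda=(\alpha_1,\dots,\alpha_k,\gamma_1,\dots,\gamma_k)$ with lengths at most $7R$ in which the $\alpha_i$ are distinct, disjoint and simple, and $\gamma_i$ crosses $\alpha_i$. If the hull exists, all the $\alpha_i$ lie in $K(\Lambda)^\circ$. So $m(\Lambda)\geq k/3=N+1$. By Proposition \ref{p-mom}(1), the sum of $e^{-\text{total length}}$ over these tuples has expectation at most $R^Cg^{-N-1}$. If $k$ circles of $K$ all had $J>e^{-4u}$, this sum would be at least $e^{-5ku}=G^{-o(1)}$. By Markov's inequality, that happens with probability at most $G^{-N}$.
\end{proof}

\subsubsection{Twist derivatives}
For a simple closed curve $\alpha$, let $\tw_\alpha$ be the Fenchel--Nielsen twist vector field on Teichm\"uller space. We use three facts from \cite{Wol83,Ker83}. The field $\tw_\alpha$ is Hamiltonian, and hence preserves the Weil--Petersson volume. For any closed geodesic $\gamma$ we have $\tw_\alpha\ell_\gamma=\sum_{x\in\alpha\cap\gamma}\cos\theta_x$, where $\theta_x$ is the intersection angle. For simple $\alpha$ and $\sigma$ we have $\tw_\alpha\ell_\sigma=-\tw_\sigma\ell_\alpha$.

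\begin{lemma}\label{l-twist}
Let $L\geq2$ and $\sys(X)\geq1/L$. If $\alpha_1,\dots,\alpha_j$ are simple closed geodesics and $\gamma$ is any closed geodesic, all of length at most $L$, then $|\tw_{\alpha_1}\cdots\tw_{\alpha_j}\ell_\gamma|\leq C_jL^{C_j}$ at $X$.
\end{lemma}

\begin{proof}
Let $\gamma_x$ be the concatenation of $\alpha$ and $\gamma$ at $x$, suitably oriented. Then $\ell_{\gamma_x}\leq\ell_\alpha+\ell_\gamma$. The trace identity gives, on all of Teichm\"uller space,
\[
\cos\theta_x=\frac{\cosh(\ell_{\gamma_x}/2)-\cosh(\ell_\alpha/2)\cosh(\ell_\gamma/2)}{\sinh(\ell_\alpha/2)\sinh(\ell_\gamma/2)} .
\]
As a function of the three lengths, the right side has each derivative bounded by a power of $L$ in the relevant range. There are $O(L^4)$ points $x$, since two transverse geodesic segments of length less than $1/(2L)$ meet at most once. The lemma follows by the chain rule and induction on $j$, with $2L$ in place of $L$.
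\end{proof}

\begin{lemma}\label{l-nondeg}
Let $X\in\mathcal A$, and let $\alpha$ be as in Lemma \ref{l-alpha}. There is a simple closed geodesic $\sigma$ with $\ell_\sigma\leq4R$ such that $\big|[\tw_\alpha,\tw_\sigma]\tW\big|\geq e^{-3u}$ at $X$.
\end{lemma}

\begin{proof}
The group $\pi_1(X)$ is generated by loops of length at most $3\operatorname{diam}X$, and one of them has nonzero algebraic intersection with $\alpha$. So the shortest arc in $X\setminus\alpha$ joining the two sides of $\alpha$ has length $d\leq3R$. This arc is simple and perpendicular to $\alpha$. Close it up by a segment of $\alpha$ of signed length $y$, with $|y|\leq\ell_\alpha/2$, and let $\sigma$ be the resulting simple closed geodesic. Then $\ell_\sigma\leq4R$ and
\[
\cosh(\ell_\sigma/2)=\cosh(d/2)\cosh(y/2).
\]
The twist along $\alpha$ fixes $d$ and changes $y$ at unit speed. The collar lemma gives $\tanh(d/2)\geq1/\cosh(\ell_\alpha/2)$. Therefore
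\begin{equation}\label{e-convex}
\tw_\alpha^2\ell_\sigma=\frac{\cosh(\ell_\sigma/2)\sinh^2(d/2)}{2\sinh^3(\ell_\sigma/2)}\geq\frac{\tanh^2(d/2)}{2\cosh^2(y/2)}\geq\tfrac12e^{-3u/2}.
\end{equation}

We have $[\tw_\alpha,\tw_\sigma]\tW=\sum_\gamma|\tilde f'(\ell_\gamma)|\,[\tw_\alpha,\tw_\sigma]\ell_\gamma$, because $\tilde f$ is nonincreasing. By Lemmas \ref{l-weights}(4) and \ref{l-twist}, the geodesics that cross $\alpha$ contribute $O(R^Ce^{-4u})$.

If $\gamma$ does not cross $\alpha$, then $\tw_\alpha\ell_\gamma\equiv0$, and so
\[
[\tw_\alpha,\tw_\sigma]\ell_\gamma=\tw_\alpha\tw_\sigma\ell_\gamma=\sum_{x\in\sigma\cap\gamma}\tw_\alpha\cos\theta_x .
\]
All these terms have the same weak sign, independent of $\gamma$. This is Kerckhoff's monotonicity argument \cite{Ker83}. To see it, normalize the lifted twist so that a lift of $\gamma$ stays fixed at $(0,\infty)$ in the upper half-plane. Both endpoints of a crossing lift of $\sigma$ then move weakly in the same direction along $\R$, which is determined by the direction of the twist. So the angle is monotone.

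For $\gamma=\alpha$ the value is $-\tw_\alpha^2\ell_\sigma<0$, so the common sign is negative. Moreover $|\tilde f'(\ell_\alpha)|\geq\frac12e^{-u}$ by Lemma \ref{l-weights}. With \eqref{e-convex} we conclude that
\[
[\tw_\alpha,\tw_\sigma]\tW\leq-\tfrac14e^{-5u/2}+O(R^Ce^{-4u})\leq-e^{-3u}.\qedhere
\]
\end{proof}

\subsubsection{Integration by parts}
\begin{proof}[Proof of Proposition \ref{p-cramer}]
For each pair $\iota=(\alpha,\sigma)$ of isotopy classes of simple closed curves, define on Teichm\"uller space
\[
D_\iota=e^{3u}\,\vartheta_1(\ell_\alpha/R)\,\vartheta_1(\ell_\sigma/R)\,[\tw_\alpha,\tw_\sigma],\qquad a_\iota=D_\iota\tW .
\]
This family is locally finite, and at most $e^{15R}$ of the $D_\iota$ are nonzero at any point. The commutators are divergence-free, so $\dv D_\iota$ involves only derivatives of the cutoffs. By Lemmas \ref{l-weights}(4), \ref{l-A} and \ref{l-twist}, for each fixed $j\geq1$ we have on $\mathcal A$, uniformly in the indices,
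\begin{equation}\label{e-D}
|D_{\iota_1}\cdots D_{\iota_j}\tW|+|D_{\iota_1}\cdots D_{\iota_{j-1}}\dv D_{\iota_j}|\leq G^{o(1)}.
\end{equation}
Choose an even integer $p\in[15R,16R]$, and put
\[
\mathcal N=\sum_\iota a_\iota^p,\qquad\omega_\iota=\frac{a_\iota^{p-1}}{\mathcal N},\qquad V=\sum_\iota\omega_\iota D_\iota .
\]
The function $\mathcal N$ is smooth and invariant under the mapping class group. On $\{\mathcal N>0\}$, the vector field $V$ is smooth and invariant, and $V\tW=1$.

Let $\vartheta_2:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,\frac12]$ and to $1$ on $[1,\infty)$. Put $\Psi=\psi(\tW)\vartheta_2(\mathcal N)$. By Lemmas \ref{l-alpha} and \ref{l-nondeg}, $\mathcal N\geq1$ on $\mathcal A$ outside a set of probability $O(G^{-N-1})$. So Lemma \ref{l-A} gives, for $|\xi|\leq G^N$,
\[
\E[\psi(W)e^{i\xi W}]=\E[\Psi e^{i\xi\tW}]+O(G^{-N-1}).
\]
The support of $\Psi$ lies in $\mathcal A$, where the systole is bounded below. It is therefore compact in $\M_g$, by Mumford's theorem. Integrating by parts $n$ times, we get
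\[
\big|\E[\Psi e^{i\xi\tW}]\big|\leq|\xi|^{-n}\sup|(V^*)^n\Psi|,\qquad V^*F=-\sum_\iota\big(D_\iota(\omega_\iota F)+\omega_\iota F\dv D_\iota\big).
\]

Fix $n$, and work on $\mathcal A\cap\{\mathcal N\geq\frac12\}$. By H\"older's inequality and the choice of $p$,
\[
\sum_\iota|a_\iota|^{p-j}\leq e^j\mathcal N^{1-j/p}\leq2e^j\mathcal N\qquad(0\leq j\leq n+1).
\]
By \eqref{e-D}, every derivative of order at most $n$ along the fields $D$ is therefore at most $G^{o(1)}\mathcal N$ for $\mathcal N$, at most $G^{o(1)}$ for $\Psi$, and at most $G^{o(1)}\bar\omega_\iota$ for $\omega_\iota$. Here
\[
\bar\omega_\iota=\mathcal N^{-1}\sum_{j=1}^{n+1}|a_\iota|^{p-j},\qquad\sum_\iota\bar\omega_\iota\leq C_n .
\]
Thus $|(V^*)^n\Psi|\leq G^{o(1)}\sum_{\iota_1,\dots,\iota_n}\bar\omega_{\iota_1}\cdots\bar\omega_{\iota_n}\leq G^{o(1)}$. Taking $n>(N+1)/\eps$ completes the proof.
\end{proof}

\subsection{The endgame}

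\begin{proof}[Proof of Theorem \ref{t-exp}]
Let $\phi=\phi_1+\phi_2$ be admissible. We first show that for every $N$ and all large $G$ there is a polynomial $P_G$ of degree $G^{o(1)}$ with
\begin{equation}\label{e-goal}
\E[\phi(W)]=P_G(1/g)+O(G^{-N})\qquad(G\leq g\leq G^3).
\end{equation}
For $\phi_1$ this is Proposition \ref{p-smooth}.

For $\phi_2$, choose $\psi\in C_c^\infty(\R)$ with $0\leq\psi\leq1$ and $\psi=1$ on the support of $\phi_2$. Let $\varpi$ be the law of $W$ multiplied by $\psi$, and put $L=G^{N+1}$. By Proposition \ref{p-cramer} and a diagonal argument in $\eps$, there is $\Xi=G^{o(1)}\geq1$ such that
\[
|\hat\varpi(\xi)|\leq L^{-2}\qquad(\Xi\leq|\xi|\leq2L).
\]
Let $\eta$ be a Schwartz function whose Fourier transform equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\eta_y(x)=y\eta(yx)$. By Fourier inversion,
\[
\int\phi_2*(\eta_L-\eta_\Xi)\,d\varpi=O(1/L).
\]
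By Esseen's concentration inequality, every interval of length $1/L$ has $\varpi$-measure $\prec L^{-1}\int_{-L}^L|\hat\varpi|\prec\Xi/L$. Since $\phi_2$ has bounded variation,
\[
\int|\phi_2(x)-\phi_2(x-y)|\,d\varpi(x)\prec(1+L|y|)\,\Xi/L .
\]
Integrating against $|\eta_L(y)|\,dy$ gives $\int|\phi_2-\phi_2*\eta_L|\,d\varpi\prec\Xi/L$. Hence
\[
\E[\phi_2(W)]=\E[\phi_G(W)]+O(G^{-N}),\qquad\phi_G=\psi\cdot(\phi_2*\eta_\Xi).
\]
We have $|\phi_G^{(j)}|\leq C_j\Xi^j$, so Proposition \ref{p-smooth} applies. This proves \eqref{e-goal}.

Next we patch these polynomials together. Fix $n$, take $N=2n+4$, and let $P_i$ be the polynomial for $G_i=2^i$. The difference $P_{i+1}-P_i$ is $O(G_i^{-N})$ at all points $1/g$ with $G_{i+1}\leq g\leq G_{i+1}^2$. By Lemma \ref{l-markov}, its derivatives of order at most $n+1$ are $O(G_i^{-n-2})$ on $[0,1/G_{i+1}]$. Summing over $i$, we find numbers $b_j$ with
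\[
P_i^{(j)}(0)=j!\,b_j+O(G_i^{-n-2})\qquad(0\leq j\leq n).
\]
We also find that $P_i^{(n+1)}$ is bounded on $[0,1/G_i]$, uniformly in $i$. For $G_i\leq g<G_{i+1}$, Taylor's formula and \eqref{e-goal} now give
\[
\E[\phi(W)]=\sum_{j=0}^nb_jg^{-j}+O(g^{-n-1}).
\]
By uniqueness of asymptotic expansions, the $b_j$ do not depend on $n$.

It remains to identify $b_0$. The expansion just proved shows that $\E[e^{2sW}]$ is bounded for each $s\geq0$. Together with Theorem \ref{t-law}, this makes $\phi(W)$ uniformly integrable. The law of $W_\infty$ is infinitely divisible with infinite L\'evy measure, so it has no atoms. Since $\phi$ has at most countably many discontinuities, Theorem \ref{t-law} gives $b_0=\mathbb E[\phi(W_\infty)]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t-main}]
Apply Theorem \ref{t-exp} to $\phi(x)=|x|$, and expand $1/(g-1)$ in powers of $1/g$. The first coefficient is $a_1=\mathbb E|W_\infty|/4\pi>0$.
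\end{proof}

\begin{proof}[Proof of Corollary \ref{c-det}]
The first two formulas are Theorem \ref{t-exp} for $\phi(x)=x$ and $\phi(x)=e^{sx}$, together with Campbell's formula for $\mathbb E[e^{sW_\infty}]$.

For fixed $g$, \eqref{e-W} and Lemma \ref{l-weights}(1) give $W\leq C_g-c/\sys_*$. So the negative moments of $\det(\Delta_X)$ are infinite by \eqref{e-sys}.

For the last formula, put $z=W/(4\pi E(g-1))$. For small $\eps>0$ we have $\big||1+z|^\beta-1-\beta z\big|\leq C_{\beta,\eps}|z|^{2-\eps}$. Take expectations, and use Theorem \ref{t-law} and $\E[W]=c_0+O(1/g)$.
\end{proof}

\begin{thebibliography}{HHMTWZ26}

\bibitem[AM23]{AM23} N. Anantharaman and L. Monk, \emph{Friedman--Ramanujan functions in random hyperbolic geometry and application to spectral gaps}, arXiv:2304.02678.

\bibitem[Bur90]{Bur90} M. Burger, \emph{Small eigenvalues of Riemann surfaces and graphs}, Math. Z. \textbf{205} (1990), 395--420.

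\bibitem[Bus82]{Bus82} P. Buser, \emph{A note on the isoperimetric constant}, Ann. Sci. \'Ecole Norm. Sup. \textbf{15} (1982), 213--230.

\bibitem[Bus10]{Bus10} P. Buser, \emph{Geometry and spectra of compact Riemann surfaces}, Birkh\"auser, 2010.

\bibitem[CGTV24]{CGTV24} C.-F. Chen, J. Garza-Vargas, J. A. Tropp and R. van Handel, \emph{A new approach to strong convergence}, arXiv:2405.16026.

\bibitem[DM88]{DM88} E. B. Davies and N. Mandouvalos, \emph{Heat kernel bounds on hyperbolic space and Kleinian groups}, Proc. London Math. Soc. \textbf{57} (1988), 182--208.

\bibitem[DP86]{DP86} E. D'Hoker and D. H. Phong, \emph{On determinants of Laplacians on Riemann surfaces}, Comm. Math. Phys. \textbf{104} (1986), 537--545.

\bibitem[GKW14]{GKW14} C. Greenhill, M. Kwan and D. Wind, \emph{On the number of spanning trees in random regular graphs}, arXiv:1309.6710.

\bibitem[GLN26]{GLN26} R. Gross, G. Lachman and A. Nachmias, \emph{Determinants of Laplacians on converging hyperbolic surfaces}, arXiv:2601.00338.

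\bibitem[GS03]{GS03} A. Granville and K. Soundararajan, \emph{The distribution of values of $L(1,\chi_d)$}, Geom. Funct. Anal. \textbf{13} (2003), 992--1028.

\bibitem[HHMTWZ26]{HHMTWZ26} Y. He, W. Hide, D. Macera, J. Thomas, Y. Wu and H. Zhang, \emph{Nearly optimal spectral gaps for random hyperbolic surfaces with not many cusps}, arXiv:2612.03584.

\bibitem[HMT25]{HMT25} W. Hide, D. Macera and J. Thomas, \emph{Spectral gap with polynomial rate for Weil--Petersson random surfaces}, arXiv:2508.14874.

\bibitem[HoW26]{HoW26} J. Hou and Y. Wu, \emph{The total mass of Brownian loop measure of Riemann surfaces for large genus}, arXiv:2607.02168.

\bibitem[HW24]{HW24} Y. He and Y. Wu, \emph{Averages of determinants of Laplacians over moduli spaces for large genus}, arXiv:2411.12971.

\bibitem[Ker83]{Ker83} S. P. Kerckhoff, \emph{The Nielsen realization problem}, Ann. of Math. \textbf{117} (1983), 235--265.

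\bibitem[LW24]{LW24} M. Lipnowski and A. Wright, \emph{Towards optimal spectral gaps in large genus}, Ann. Probab. \textbf{52} (2024), 545--575.

\bibitem[Mir07]{Mir07} M. Mirzakhani, \emph{Simple geodesics and Weil--Petersson volumes of moduli spaces of bordered Riemann surfaces}, Invent. Math. \textbf{167} (2007), 179--222.

\bibitem[Mir13]{Mir13} M. Mirzakhani, \emph{Growth of Weil--Petersson volumes and random hyperbolic surfaces of large genus}, J. Differential Geom. \textbf{94} (2013), 267--300.

\bibitem[MP19]{MP19} M. Mirzakhani and B. Petri, \emph{Lengths of closed geodesics on random surfaces of large genus}, Comment. Math. Helv. \textbf{94} (2019), 869--889.

\bibitem[MPvH25]{MPvH25} M. Magee, D. Puder and R. van Handel, \emph{Strong convergence of uniformly random permutation representations of surface groups}, arXiv:2504.08988.

\bibitem[MZ15]{MZ15} M. Mirzakhani and P. Zograf, \emph{Towards large genus asymptotics of intersection numbers on moduli spaces of curves}, Geom. Funct. Anal. \textbf{25} (2015), 1258--1289.

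\bibitem[Nau23]{Nau23} F. Naud, \emph{Determinants of Laplacians on random hyperbolic surfaces}, J. Anal. Math. \textbf{151} (2023), 265--291.

\bibitem[RW23]{RW23} Z. Rudnick and I. Wigman, \emph{On the central limit theorem for linear eigenvalue statistics on random surfaces of large genus}, J. Anal. Math. \textbf{151} (2023), 293--302.

\bibitem[Sar87]{Sar87} P. Sarnak, \emph{Determinants of Laplacians}, Comm. Math. Phys. \textbf{110} (1987), 113--120.

\bibitem[SWY80]{SWY80} R. Schoen, S. Wolpert and S.-T. Yau, \emph{Geometric bounds on the low eigenvalues of a compact surface}, Proc. Sympos. Pure Math. \textbf{36} (1980), 279--285.

\bibitem[W+26]{W26} Q. Wang, Z. Li, B. Qiu, S. Wang, Y. Zhong, K. Chen and R. Xia, \emph{Uniform large-genus asymptotics of Weil--Petersson volumes and phase transitions of random hyperbolic surfaces}, arXiv:2610.35492.

\bibitem[Wol83]{Wol83} S. Wolpert, \emph{On the symplectic geometry of deformations of a hyperbolic surface}, Ann. of Math. \textbf{117} (1983), 207--234.

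\bibitem[WX22]{WX22} Y. Wu and Y. Xue, \emph{Random hyperbolic surfaces of large genus have first eigenvalues greater than $\frac3{16}-\epsilon$}, Geom. Funct. Anal. \textbf{32} (2022), 340--410.

\end{thebibliography}

\end{document}
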